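\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Rational differential equations which linearize on differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all ordinary differential equations (ODEs) of order at most three, rational in the unknown and its derivatives, which become linear after some number of differentiations. Up to a substitution $u=\beta(x)+v^e$, they are linear or belong to three explicit families of quadratic equations, attached to quadrics, rational normal scrolls and the Veronese surface. In every order $m$, the same families exhaust the linearizable quadratic equations which contain the square of $u^{(m-1)}$.
\end{abstract}

\section{Introduction}

Take an ODE
\begin{equation}
u^{(m)}=f(x,u,u',\dots,u^{(m-1)}). \label{ode}
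\end{equation}
We say that it \emph{linearizes on $k$ differentiations} if all its solutions satisfy one linear equation of order $m+k$, possibly inhomogeneous. It is \emph{linearizable} if this happens for some $k$. Ferapontov and Svirshchevskii \cite{FS} collected such equations from the theory of integrable systems. They gave linearizability conditions for $(m,k)=(1,1),(2,1),(1,2)$, and represented the general linearizable equation by constraints on the first integrals of a linear one.

Two questions remain. First, the representation is implicit. All examples in \cite{FS} have rational $f$, and one would like to know which constraints produce such equations. Second, conditions for a prescribed $k$ cannot show that an equation is not linearizable, since $k$ is unbounded even for quadratic equations of third order. We answer both questions for all rational equations of order $m\le3$, and for a class of quadratic equations of arbitrary order. The plan is the following.

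\noindent Sect.~2 shows by examples the mechanisms which occur, and what changes in order four.

\noindent Sect.~3 extends the conditions of \cite{FS} to all $m$ and $k$ (Theorem~\ref{rank}).

\noindent Sect.~4 contains the main results: the explicit form of the linearizable quadratic equations containing $(u^{(m-1)})^2$ (Theorem~\ref{quad}), and of all linearizable rational equations with $m\le 3$ (Theorem~\ref{main}). The number of differentiations is computed, or bounded, from two coefficients of the equation.

A linearizable equation has no movable singularities, so the problem is related to the Painlev\'e classification. For $m=2$ our equations could be extracted from the list of Painlev\'e and Gambier \cite{Gam,Ince}, and we claim no novelty there. For $m=3$ that classification is available for polynomial $f$ \cite{Chazy,Cos}, and the rational case is far less developed, see \cite{Cl}. The polynomial case does not help us, because nonlinear polynomial equations always have movable singularities (see \cite{Sob} and references therein). We borrow several classical tools: Painlev\'e's small parameter method, the simplified third order equation studied by Chazy and Garnier \cite{Chazy,Gar} with its reduction to a linear equation, and Gambier's coupling with a Riccati equation. Third order couplings of this kind were studied in \cite{LGR}. To our knowledge, Theorems~\ref{quad} and~\ref{main} are new for $m\ge3$.

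\section{Examples}

\noindent{\bf Example 1.} The equation $6uu'''-4xu'u'''+2xu''^2-2u'u''=1$ from \cite{FS} is the constraint $I_2I_3-I_1I_4=1$ on the first integrals $I_j=x^{j-1}u'''+\dots$ of $u''''=0$. It is linear in $u'''$ because the form $I_2I_3-I_1I_4$ vanishes at the point $(1,x,x^2,x^3)$.

\medskip
\noindent{\bf Example 2.} For a positive integer $s$ put
$$
T=u'',\qquad \tilde T=x^2u''-2(s+1)xu'+(s+1)(s+2)u .
$$
Then $T\tilde T'-\tilde TT'=0$ is the equation of \cite[Example 5]{FS}, which needs $s$ differentiations. Its linearization follows from the identity $\tilde T^{(s+1)}=x^2T^{(s+1)}$. Indeed, $\tilde T/T$ is constant on a solution, so $T^{(s+1)}=0$.

\medskip
\noindent{\bf Example 3.} In the equation
$$
u'u'''=\tfrac34u''^2+2uu'
$$
put $u'=g^2$. One finds $u=gg''-\frac12g'^2$ and $g'''=g$. Hence $u^{(6)}-7u'''-8u=0$.

\medskip
\noindent{\bf Example 4.} If $v'''=0$, then $u=v^e$ satisfies
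$$
u^2u'''=\left(1-\tfrac1e\right)\left(3uu'u''-\left(2-\tfrac1e\right)u'^3\right),
$$
which linearizes on $2e-2$ differentiations. Powers of the solutions of Examples 2 and 3 give further rational linearizable equations.

\medskip
We shall prove that these four mechanisms are the only ones for $m\le3$. This is no longer so for $m=4$.

\medskip
\noindent{\bf Example 5.} The cubic invariant of a binary quartic gives the equation
$$
\det\begin{pmatrix}24u&6u'&2u''\\6u'&2u''&u'''\\2u''&u'''&u''''\end{pmatrix}=0,
$$
which implies $u^{(5)}=0$. It is not quadratic, nor is it obtained by taking powers, since for any $\beta(x)$ the function $u-\beta$ can have simple zeros. The equation $22uu''''-66u'u'''+45u''^2=0$ expresses the vanishing of the fourth transvectant of a binary form of degree 12. Its general solution is the $GL_2$-orbit of the classical icosahedral form $x+11x^6-x^{11}$, and it needs nine differentiations. Thus the square of $u^{(m-1)}$ is essential in Theorem~\ref{quad}.

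\section{Linearizability conditions in any order}

We work over $\mathbb C$ and locally in $x$. Functions of $x$ are holomorphic in a disc, which we shrink whenever we need to divide by one of them, or to solve an algebraic or a linear differential equation. The words \emph{affine}, \emph{polynomial} and \emph{rational} refer to the variables $u_j=u^{(j)}$ only. Put
$$
D=\partial_x+u_1\partial_{u_0}+\dots+u_{m-1}\partial_{u_{m-2}}+f\partial_{u_{m-1}},\qquad f_i=D^if .
$$
Equation (\ref{ode}) linearizes on $k$ differentiations exactly when some nontrivial combination $c_0(x)f_0+\dots+c_k(x)f_k$ is affine. The classical generalized Wronskian argument turns this into a test.

\begin{theorem}\label{rank}
Let $f$ be holomorphic in a polydisc, and let $\partial^J$ denote partial derivatives in $u_0,\dots,u_{m-1}$. Equation (\ref{ode}) linearizes on $k$ differentiations if and only if the matrix with rows
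$$
(\partial^Jf_0,\ \dots,\ \partial^Jf_k),\qquad 2\le|J|\le k+2,
$$
has rank at most $k$ everywhere.
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, let $R_j$ be the span, over meromorphic functions, of the rows with $|J|\le j$. In the chain $0=R_1\subset R_2\subset\dots\subset R_{k+2}$ some two consecutive terms coincide, say $R_j=R_{j+1}$. Then $R_j$ contains $R_2$ and is preserved by every $\partial_{u_i}$. The derivatives of the vectors of its reduced echelon basis lie in $R_j$ and vanish in the pivot positions, so they are zero. Hence $R_j$ is annihilated by a nonzero vector $(c_0(x),\dots,c_k(x))$, and $\sum c_if_i$ is affine.
\end{proof}

For $m=1$ and $k=1,2$ we recover the determinants of \cite{FS}. For $m=2$, $k=1$ the minors formed by second derivatives must be retained. The relation $d^3f_1\,d^2f_0=d^3f_0\,d^2f_1$, with which Sect.~3.2 of \cite{FS} ends, also holds for the non-linearizable equation $u''=u^2$.

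\section{Explicit form of rational linearizable equations}

Let $L[u]=u_N+\dots$ be an affine expression. An \emph{integrating factor} is a function $\psi(x)$ such that $\psi L[u]=I'$ for an affine first integral $I=\psi u_{N-1}+\dots$. The integrating factors form the $N$-dimensional kernel of the adjoint operator $L^*$. We introduce three families of quadratic equations of order $m\ge2$.

\medskip
\noindent{\bf Type I (quadrics).} Let $L$ have order $m+1$, let $\psi_1,\dots,\psi_{m+1}$ be a basis of integrating factors, and let $I_i$ be the corresponding integrals. The equation is
$$
G(I_1,\dots,I_{m+1})=0 .
$$
Here $G$ is a polynomial of degree two with constant coefficients, whose quadratic part vanishes at $(\psi_1(x),\dots,\psi_{m+1}(x))$ for all $x$. This condition removes the term $u_m^2$. The coefficient of $u_m$ is $\sum\psi_i\,\partial G/\partial I_i\neq0$, and $G'$ is this coefficient times $L[u]$. So one differentiation suffices.

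\medskip
\noindent{\bf Type II (scrolls).} Let $T=u_{m-1}+\dots$ and $\tilde T$ be affine expressions, $X(x)$ a nonconstant function, and $M$ a monic linear differential operator of order $n\ge2$, such that
\begin{equation}
M\tilde T=X\cdot MT. \label{MT}
\end{equation}
The equation is
$$
T\tilde T'-\tilde TT'=0 .
$$
Since $M(XT-\tilde T)=[M,X]T$, we have $XT-\tilde T=nX'u_{m-2}+\dots$. Hence the equation has the form $(u_{m-2}+\dots)u_m=(1-\frac1n)u_{m-1}^2+\dots$. On a solution $\tilde T=\lambda T$ with constant $\lambda$, and (\ref{MT}) gives $MT=0$. So $n-1$ differentiations suffice.

All solutions of (\ref{MT}) can be listed. Put $L[u]=MT$ and $\Psi=\ker M^*$. The expression $L[u]$ has the form $MT$, and $XL[u]$ has the form $M\tilde T$, exactly when $\Psi+X\Psi\subset\ker L^*$. Every member of the pencil of maps $\Psi\to\ker L^*$ spanned by multiplication by $1$ and by $X$ is injective. By Kronecker's normal form \cite[Ch.~XII]{Gan}, $\ker L^*$ therefore has a basis
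$$
\varphi_iX^j,\qquad 1\le i\le m-1,\quad 0\le j\le n_i,\qquad n_1+\dots+n_{m-1}=n,
$$
in which the elements with $j<n_i$ span $\Psi$. Conversely, any functions $X,\varphi_i$ and integers $n_i\ge0$ for which these products are linearly independent determine $M$, and determine $L$ up to an arbitrary free term. If $I_{ij}$ is an integral with factor $\varphi_iX^j$, the relation $\tilde T=\lambda T$ becomes
$$
I_{i,j+1}+\kappa_{ij}=\lambda I_{ij},\qquad 0\le j<n_i,
$$
where the $\kappa_{ij}$ are arbitrary fixed constants. Example 2 has $X=x^2$, $\varphi_1=1$, $\varphi_2=x$.

\medskip
\noindent{\bf Type III (Veronese).} Let $w=u_{m-2}+\dots$ be affine, and let $E\ne0$ be affine in $u_0,\dots,u_{m-3}$, with $E'=2aE+\theta w$. Here $a,b,\theta$ denote functions of $x$. The equation is
$$
ww''=\tfrac34w'^2+(aw'+bw+E)w .
$$
With $w=g^2$ it reads
\begin{equation}
2gg''=g'^2+2agg'+bg^2+E, \label{g}
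\end{equation}
and one differentiation gives
$$
2g'''-6ag''+(4a^2-2a'-2b)g'+(2ab-b'-\theta)g=0 .
$$
Thus all derivatives of $u$ lie in the span of $1,u_0,\dots,u_{m-3}$ and the six quadratic monomials in $g,g',g''$. By (\ref{g}) this span has dimension at most $m+4$. So three differentiations suffice.

\medskip
The names refer to the varieties swept out by the solutions. Quadrics, scrolls and cones over the Veronese surface are the varieties of minimal degree of del Pezzo and Bertini \cite{EH}, although our proofs do not use this.

\begin{theorem}\label{quad}
Let $m\ge2$. Consider an equation $Su_m+R=0$, where $S\neq0$ is affine and $R$ is quadratic in $u_0,\dots,u_{m-1}$. Assume that $R$ contains $u_{m-1}^2$ and is not divisible by $S$. The equation is linearizable if and only if it is of type I, II or III, up to a factor depending on $x$. In this case it can be written as
$$
(u_{m-2}+\dots)\,u_m=\left(1-\tfrac1n\right)u_{m-1}^2+\dots
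$$
with an integer $n\ge2$, and the least number of differentiations is $n-1$.
\end{theorem}

\begin{theorem}\label{main}
Let $f$ be rational and $m\le3$. Equation (\ref{ode}) is linearizable if and only if it is obtained by a substitution
$$
u=\beta(x)+v^e,\qquad e=1,2,\dots,
$$
from an equation for $v$ which is linear or of type I, II or III, and is invariant under $v\mapsto\exp(2\pi i/e)\,v$. For $m\le2$ one can take $e=1$, and for $m=1$ the equation is linear.
\end{theorem}

For a linear equation and $e\ge2$, invariance means homogeneity. For a quadratic equation it means the absence of linear terms if $e=2$, and homogeneity if $e\ge3$.

Sufficiency in Theorem~\ref{main} is immediate. Invariance makes the equation for $u$ rational. If $v$ satisfies a linear equation of order $N$, all derivatives of $v^e$ are polynomials of degree at most $e$ in $v,\dots,v^{(N-1)}$, so they are linearly dependent. The rest of the paper proves necessity.

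\subsection{Scaling limits}

\begin{lemma}\label{scale}
Let (\ref{ode}) be linearizable, let $x_0$ be generic, and let $\varepsilon$ be a positive integer power of a parameter $\sigma$. Suppose that, for a family of solutions and some $i,j$, the function $\sigma^iu^{(j)}(x_0+\varepsilon t)$ is holomorphic near $\sigma=0$, $t=t_1$. Then each coefficient of its expansion in $\sigma$ is a polynomial in $t$. If the family depends holomorphically on a further parameter, each of these polynomials has bounded degree and coefficients holomorphic in that parameter.
\end{lemma}

\begin{proof}
All the functions $u^{(j)}$ lie in a finite-dimensional space of functions holomorphic in a fixed disc about $x_0$. Choose a basis $h_r=(x-x_0)^{d_r}+\dots$ with distinct $d_r$. Then
$$
\varepsilon^{-d_r}h_r(x_0+\varepsilon t)=t^{d_r}+O(\varepsilon)
$$
is a series in $\varepsilon$ with polynomial coefficients. The given function is a linear combination of these series. Their Wronskian is nonzero for $\varepsilon=0$, $t\ne0$. By Cramer's rule, the coefficients of the combination are holomorphic in $\sigma$ and in the parameter.
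\end{proof}

Below we always put $x=x_0+\varepsilon t$. If a rescaling gives a system which is holomorphic at $\sigma=0$, then any solution of the limit system with nonsingular initial data extends to a family as in the lemma. For $m\geq2$ write
$$
p=u_{m-2},\qquad q=u_{m-1},\qquad z=(u_0,\dots,u_{m-3}),
$$
with $z$ absent if $m=2$. We call $z$ \emph{frozen} if it is holomorphic in $\sigma$ and equals a generic constant at $\sigma=0$. If $p$ too is holomorphic in $\sigma$ and constant at $\sigma=0$, then, by substitution of series, the conclusion of Lemma~\ref{scale} holds for any function of $x,z,p$ which is holomorphic at the limit point.

\begin{lemma}\label{shape}
Let (\ref{ode}) be rational and linearizable. If $m=1$, it is linear. If $m\ge2$, then $f=Aq^2+Bq+C$, where $A,B,C$ do not depend on $q$ and
$$
A=\frac{\nu}{p-\alpha(x,z)},\qquad \nu=1-\frac1n,
$$
with $n$ a positive integer and $\alpha$ rational. At least $n-1$ differentiations are needed. As functions of $p$, the coefficients $B$ and $C$ have at most a simple pole at $p=\alpha$ and no other finite poles; for $n=1$ they have none.
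\end{lemma}

\begin{proof}
The $f_i$ lie in a finite-dimensional space over functions of $x$, so their degrees and orders of poles are bounded. Suppose $f$ has a pole of order $l$ along an irreducible hypersurface whose equation involves $q=u_{m-1}$. Because of the term $f\partial_q$, each application of $D$ raises the order of this pole by $l+1$. Hence $f$ is polynomial in $q$. If its degree is $d\ge3$, or $d=2$ and $m=1$, each application of $D$ raises the degree by $d-1$. This settles $m=1$, and gives $f=Aq^2+Bq+C$ for $m\geq2$.

Let $\varepsilon\to0$ with $z$ frozen. The limit $P(t)$ of $p$ satisfies $A(P)\,dP=dP'/P'$. Take a nonconstant solution; it is a polynomial, of degree $n$ say. At a value which $P$ takes with multiplicity $\mu$, the function $A$ has at most a simple pole, with residue $1-1/\mu$. At infinity, $PA(P)\to1-1/n$. The nonzero residues are at least $1/2$ and their sum is $1-1/n<1$. So there is at most one pole, and $A$ has the stated form. The number $n$ depends analytically on the frozen point, hence is constant.

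By induction, the leading term in $q$ of $u_{m-2+j}$ is
$$
\prod_{i=1}^{j-1}\left(1-\frac in\right)\frac{q^j}{(p-\alpha)^{j-1}},\qquad 1\le j\le n .
$$
Thus no affine relation connects $u_0,\dots,u_{m+n-2}$, and $k\ge n-1$.

Let $p=\gamma(x,z)$ be a pole of $B$ or $C$, with $\gamma$ algebraic in $z$, and put $w=p-\gamma$. Then $w''=Aw'^2+\tilde Bw'+\tilde C$, where, up to terms regular at $w=0$,
$$
\tilde B=B+2A\,D\gamma,\qquad \tilde C=C+B\,D\gamma+A(D\gamma)^2 .
$$
Let $i,j$ be the orders of the poles of $\tilde B,\tilde C$ at $w=0$, and let $\delta=\max(i,\frac{j+1}2)$. We must exclude the case $\delta>1$, and the case $\delta=1$ with $A$ regular at $w=0$. The scaling $w=\sigma^2W$, $\varepsilon=\sigma^{2\delta}$ gives
$$
W''=\nu_0\frac{W'^2}{W}+bW'W^{-\delta}+cW^{1-2\delta},\qquad (b,c)\ne(0,0).
$$
Here $\nu_0=\nu$ if $A$ has a pole at $w=0$, and $\nu_0=0$ otherwise. A generic solution is a nonconstant polynomial, so it has a zero, of multiplicity $\mu$ say. If $\delta>1$, the orders $\mu-1-\mu\delta$ and $\mu-2\mu\delta$ of the last two terms are distinct and less than $\mu-2$, which is impossible. If $\delta=1$ and $\nu_0=0$, comparing degrees in $WW''=bW'+c$ gives $W''=0$. This is false for generic initial data.
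\end{proof}

\subsection{Quadratic ODEs which linearize on $n-1$ differentiations}\label{secquad}

\begin{lemma}\label{res}
Let $0<\nu<1$ and $(c_1,c_2)\ne(0,0)$. Suppose that the generic solution of
$$
WW''=\nu(W'-c_1)(W'-c_2)
$$
is a polynomial. Then $c_1c_2\ne0$, the numbers $r_1=\nu(1-c_2/c_1)$ and $r_2=\nu(1-c_1/c_2)$ are positive integers, and one of them equals $1$.
\end{lemma}

\begin{proof}
Take a solution with $W''\not\equiv0$. Then $W'-c_1$ has a root, of multiplicity $r\ge1$ say. The function $W$ vanishes there, since otherwise uniqueness would give $W'\equiv c_1$. If $c_1=0$, the two sides of the equation vanish to orders $2r$ and $r$, a contradiction. So $c_1\ne0$, and the terms of order $r$ give $c_1r=\nu(c_1-c_2)$. The same applies to $c_2$. Finally, $1/r_1+1/r_2=1/\nu>1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{quad}.} Let the equation be linearizable. By Lemma~\ref{shape}, $S$ does not involve $q$ and is proportional to $w=p-\alpha$, which is therefore affine; moreover $n\ge2$. The equation takes the form
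\begin{equation}
ww''=\nu w'^2+(\ell+aw)w'+Q+(E+bw)w. \label{nf}
\end{equation}
Here $\ell,E$ are affine in $z$, $Q$ has degree at most two in $z$, and $a,b$ are functions of $x$. We show that (\ref{nf}) is of type I with $n=2$, of type II with the same $n$, or of type III with $n=4$. In each case $n-1$ differentiations suffice, and by Lemma~\ref{shape} no fewer do.

\medskip
\noindent{\it Step 1: a Riccati equation.} Suppose $(\ell,Q)\ne(0,0)$. The scaling $w=\varepsilon W$ gives $WW''=\nu W'^2+\ell W'+Q$ with frozen coefficients. By Lemma~\ref{res}, the roots of the right hand side are $c$ and $-c/(n-1)$ for some $c(x,z)\ne0$. That is,
$$
\nu w'^2+\ell w'+Q=(w'-c)\left(\nu w'+\frac cn\right),\qquad \ell=-\frac{n-2}{n}\,c,\qquad Q=-\frac{c^2}{n}.
$$
For $n\ge3$ the function $c$ is affine. For $n=2$ it is either of the two square roots of $-2Q$. With $y=(w'-c)/w$, equation (\ref{nf}) becomes
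\begin{equation}
w'=c+yw,\qquad y'=-\frac{y^2}{n}+ay+b+\frac{ac+E-Dc}{w}. \label{ric}
\end{equation}
Let $h(x,z)$ be the value of $ac+E-Dc$ at $w=0$. Put $w=\varepsilon W$ again, so that
$$
\frac{dW}{dt}=c+\varepsilon yW,\qquad \frac{dy}{dt}=\frac hW+O(\varepsilon),\qquad \frac{dz}{dt}=O(\varepsilon).
$$
Let $c_0,h_0$ be the frozen values of $c,h$. Near $t=1$ there is a solution with
$$
W=c_0t+\varepsilon W_1+\dots,\qquad y=\frac{h_0}{c_0}\log t+O(\varepsilon).
$$
For it, $W_1'=h_0\,t\log t+{}$a polynomial. By Lemma~\ref{scale}, $h=0$.

If $\ell=Q=E=0$, then (\ref{ric}) holds with $c=0$, and again $h=0$. The case $\ell=Q=0$, $E\ne0$ is left to Step 4.

\medskip
\noindent{\it Step 2: $n=2$.} Here $\ell=0$, and $h=0$ for both signs of $c$. Hence $E=0$, and $DQ-2aQ$ vanishes at $w=0$, so it is divisible by $w$. For $F=ww''-\frac12w'^2-aww'-bw^2-Q$ we have the identity
$$
F'-2aF=w\left(w'''-3aw''+(2a^2-a'-2b)w'+(2ab-b')w\right)-(DQ-2aQ).
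$$
The right hand side is $wL[u]$, with $L$ affine of order $m+1$. So $F\exp(-2\int a\,dx)$ is a quadratic first integral of $L[u]=0$ without the term $u_m^2$. This is type I.

\medskip
\noindent{\it Step 3: $n\ge3$.} The affine expression $ac+E-Dc$ vanishes at $w=0$, so it equals $w$ times a function of $x$. Thus $y$ satisfies a Riccati equation with coefficients depending on $x$ only. Its general solution has the form
$$
y=\eta(x)+\frac{nX'(x)}{X(x)-\lambda},\qquad X'\ne0 .
$$
Put $T=w'-c-\eta w$ and $\tilde T=XT-nX'w$. Then $\lambda=\tilde T/T$, so our equation is $T\tilde T'-\tilde TT'=0$. It remains to find $M$.

Take a generic point $\xi$ and put $\lambda=X(\xi)$. The linear equation $\tilde T=\lambda T$ has order $m-1$. Written as a system for $(z,w)$, it has a simple pole at $\xi$ with residue ${\rm diag}(0,\dots,0,n)$. So its solutions have the form $\phi+\phi_1\log(x-\xi)$ with holomorphic $\phi,\phi_1$. Its generic solutions also solve (\ref{nf}), and are therefore single-valued. Hence all its solutions are holomorphic at $\xi$.

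Consider the affine expressions
$$
Y_j=\tilde T^{(j)}-XT^{(j)}=(j-n)X'u_{m-2+j}+\dots,\qquad j\ge0 .
$$
All of them vanish at $x=\xi$ on these solutions. The conditions with $j\ne n$ show that a solution is determined by the $m-1$ numbers $z(\xi)$, $u_{m+n-2}(\xi)$. The solutions form an affine space of dimension $m-1$, so these numbers take arbitrary values.

Since $Y_n$ has order at most $m+n-3$, there are functions $\mu_j(x)$ such that
$$
Z=Y_n+\mu_{n-1}Y_{n-1}+\dots+\mu_0Y_0
$$
depends on $x$ and $z$ only. It vanishes at $x=\xi$ for all $z$, so $Z=0$. This is (\ref{MT}) with $M=\partial_x^n+\sum\mu_j\partial_x^j$, and the equation is of type II.

\medskip
\noindent{\it Step 4: $\ell=Q=0$, $E\ne0$.} The scaling $w=\varepsilon^2W$ gives $W''=\nu W'^2/W+E$ with frozen $E\neq0$. A polynomial solution can have only double zeros. So $W=G^2$, where $G$ is a polynomial satisfying
$$
GG''=\left(1-\tfrac2n\right)G'^2+\tfrac12E .
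$$
Evaluating at a zero of $G$ shows that $n\ne2$. Lemma~\ref{res} now applies with $c_1=-c_2$ and gives $2(1-\frac2n)=1$. Thus $n=4$.

The function $g=\sqrt w$ satisfies (\ref{g}), which has the form (\ref{nf}) with $n=2$ and $Q=E/2$. Repeat Step 1 with $g$ in place of $w$ and $c=\sqrt{-E}$. A logarithm in the first correction to $g$ would also appear in the expansion of $w=g^2$. Hence $Dc=ac$ at $w=0$, which means that $E'=2aE+\theta w$. This is type III. \qed

\subsection{Second and third order ODEs which linearize on any number of differentiations}

The key to the third order case is the following statement about the simplified equation of \cite{Chazy,Gar}.

\begin{lemma}\label{garnier}
Let $\nu=1-1/n$ with $n$ a positive integer, and let $b,c$ be rational functions. Suppose that all solutions of
\begin{equation}
U'U'''=\nu U''^2+b(U)U'^2U''+c(U)U'^4 \label{simp}
\end{equation}
with nonsingular initial data are polynomials. Then (\ref{simp}) is obtained from $V'V'''=\nu V''^2$ by a substitution $U=\beta+V^e$, with $\beta$ constant and $e$ a positive integer. In particular,
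\begin{equation}
b=\frac{(1+\frac2n)(1-\frac1e)}{U-\beta},\qquad c=\frac{\rm const}{(U-\beta)^2}. \label{bc}
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=1+1/n$. As a function of $U$, the quantity $y=U'^{\,\kappa}$ satisfies the linear equation $y_{UU}=by_U+\kappa cy$. Every nonzero solution $y$ arises in this way from a polynomial $U(t)$, so it is algebraic. The monodromy group is therefore finite. Call $y$ generic if, at each finite singular point $\beta$, all its branches have the smaller of the two local exponents as their order. This excludes only finitely many lines in the solution space.

A root of $U(t)=\beta$ of multiplicity $\mu$ gives a branch of $y$ of order $\kappa(1-1/\mu)$. So for generic $y$ all these roots have the same multiplicity $e_\beta$, which does not depend on $y$. Counting the zeros of $U'$ gives $\sum_\beta(1-1/e_\beta)<1$. Hence at most one $e_\beta$ exceeds $1$. Denote it by $e$ and put $V=(U-\beta)^{1/e}$; if there is none, put $V=U$.

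The function $V$ satisfies an equation of the form (\ref{simp}), and for generic $y$ it is a polynomial. It takes every finite singular value of the new linear equation with multiplicity one. So $\tilde y=V'^{\,\kappa}$, as a function of $V$, is algebraic with no finite singularities, that is, a polynomial. From $V'^{\,n+1}=\tilde y(V)^n$ we get $\deg\tilde y<\kappa\le2$. Thus the solutions of the new linear equation are spanned by $1$ and $V$, and its coefficients vanish. Formula (\ref{bc}) follows by substitution.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} The case $m=1$ is in Lemma~\ref{shape}. Let $m=2$ or $3$, and let the equation be linearizable.

\medskip
\noindent{\it Step 1: growth in $p$.} The degree of a rational function will mean its order of growth at infinity. Put $\delta=\max(\deg_pB,\frac12(\deg_pC-1))$, and suppose that $\delta>m-2$. Under the scaling $p=\sigma^{-2}P$, $\varepsilon=\sigma^{2\delta}$, the variable $z$ is frozen. The limit equation is
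$$
P''=\nu\frac{P'^2}{P}+bP^\delta P'+cP^{2\delta+1},\qquad (b,c)\ne(0,0).
$$
For a polynomial $P$ of degree $\mu\ge1$, the last two terms have distinct degrees, both greater than $\mu-2$. This is impossible, so $\delta\le m-2$.

For $m=2$, this and Lemma~\ref{shape} show that the equation is linear or is covered by Theorem~\ref{quad}. From now on $m=3$, so $p=u'$ and $q=u''$. The equation is $F=0$, where
\begin{equation}
F=(p-\alpha)u_3-\nu q^2-(B_2p^2+B_1p+B_0)q-(C_4p^4+\dots+C_0) \label{F}
\end{equation}
and $\alpha,B_j,C_j$ are rational in $u$. For $n=1$ we take $F=p(u_3-f)$ and $\alpha=0$. Give $u_j$ the weight $j$, and write $F=F_4+F_3+\dots+F_0$ accordingly.

\medskip
\noindent{\it Step 2: the terms of weight four.} With $u$ not rescaled, the limit equation as $\varepsilon\to0$ is $F_4=0$ at $x=x_0$. It has the form (\ref{simp}). By Lemma~\ref{garnier}, $B_2$ and $C_4$ are given by (\ref{bc}) for every generic $x_0$. It follows that $e$ is constant and that $\beta=\beta(x)$ is holomorphic; we take $\beta=0$ if $e=1$.

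\medskip
\noindent{\it Step 3: $F$ has degree two in $(u,p,q,u_3)$.} The Zariski closure of the set of solutions, in the solution space of the linear equation, is an algebraic variety of dimension three. Its asymptotic cone also has dimension three. After clearing denominators, every element of this cone satisfies the homogeneous part of $F$ of highest degree. A nonzero algebraic ODE of order at most two has no three-parameter family of solutions, so this part contains $u_3$. Hence $F$ has degree $d+1$, where $d=\max(1,\deg_u\alpha)$.

Suppose that $d\ge2$. Then $n\ge2$. Put $u=\sigma^{-1}U$ and $\varepsilon=\sigma^{d-1}$. A term of degree $d'$ and weight $\omega$ acquires the factor $\sigma^{-d'-(d-1)\omega}$. By (\ref{bc}), $F_4$ has degree two. So the leading terms are those of $F_4$, together with the terms of weight three and degree $d+1$. The limit equation is
\begin{equation}
\hat F_4[U]=\alpha_0U^d\left(U'''+b\,\frac{U'U''}{U}+c\,\frac{U'^3}{U^2}\right), \label{inf}
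\end{equation}
where $\alpha_0\ne0,b,c$ are constants and $\hat F_4$ is $F_4$ with $\beta$ replaced by $0$.

If instead $u=\sigma^{-2}U$, with the same $\varepsilon$, only the right hand side survives. By Lemma~\ref{garnier} with $n=1$, the bracket in (\ref{inf}) equals $rU^{1-1/r}(U^{1/r})'''$ for some positive integer $r$.

Let $U$ be a generic solution of (\ref{inf}). It is a polynomial, of degree $N\ge1$ say. Put $g=U^{1/r}$. As $t\to\infty$ we have $\hat F_4[U]=O(t^{2N-4})$, and since $d\ge2$,
$$
g'''=O(t^{N/r-N-4}).
$$
Hence $g=g_0+O(t^{N/r-N-1})$, where $g_0$ is a polynomial of degree at most two. Then $U-g_0^r=O(1/t)$, so $U=g_0^r$. Thus both sides of (\ref{inf}) vanish on its generic solution. They then define the same third order equation, which is absurd because only the left hand side contains $U''^2$. Therefore $d=1$.

\medskip
Now substitute $u=\beta+v^e$. The equation for $v$ again has the form (\ref{F}), and we use the same letters for it. Its coefficients are rational in $v$, its degree is two, and
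$$
F_4=v'v'''-\nu v''^2 .
$$
By construction it is invariant under $v\mapsto\exp(2\pi i/e)\,v$.

\medskip
\noindent{\it Step 4: the coefficients are polynomial in $v$.} Suppose not, and let $l\ge1$ be the least index for which $F_{4-l}$ has a pole in $v$. At a generic $x_0$ write
$$
F_{4-l}=\frac{\Phi(v',v'',v''')}{(v-\gamma)^j}+\dots,\qquad j\ge1,\quad\Phi\ne0 .
$$
The function $V(t)=v(x_0+\varepsilon t)$ satisfies $\sum_i\varepsilon^iF_{4-i}=0$. The limit equation has the solution $V_0=t^{n+1}+s$, where $s$ is a small parameter. Let $V=\sum\varepsilon^iV_i$ be the solution with the same initial data as $V_0$ at a fixed generic point $t_1$.

Apply Lemma~\ref{scale} to $u=\beta+V^e$ and extract the $e$-th root. We find that
\begin{equation}
V_i=\frac{\mbox{a polynomial in $t$ with coefficients holomorphic in $s$}}{\mbox{a power of $V_0$}}. \label{Vi}
\end{equation}
For $1\le i\le l$, the terms of order $\varepsilon^i$ give
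\begin{equation}
V_0'V_i'''-2\nu V_0''V_i''+V_0'''V_i'+F_{4-i}[V_0]=H_i, \label{var}
\end{equation}
where $H_i$ is a polynomial in $t$, in $V_0,\dots,V_{i-1}$ and in their derivatives. For $s\ne0$ the zeros of $V_0$ are simple, so the linear operator in (\ref{var}) is nonsingular at them. By induction, $V_1,\dots,V_{l-1}$ are polynomials in $t$, and so is $H_l$.

The polynomial $\Phi$ is a combination of the monomials
$$
v''',\ v'v'',\ v'^3\quad(l=1),\qquad v'',\ v'^2\quad(l=2),\qquad v'\quad(l=3),\qquad 1\quad(l=4),
$$
and $v'''$ is absent if $n=1$. On $V_0$, the monomials in each group become nonzero multiples of distinct powers of $t$. So $\Phi$ becomes a nonzero polynomial $\Phi(t)$ of degree at most $3n$, which does not depend on $s$.

Let $\tau$ be a root of $V_0=\gamma$. For generic $s$, the function $F_{4-l}[V_0]$ has a pole of exact order $j$ at $\tau$. By (\ref{var}), $V_l$ has a pole there, of order $j-3>0$. By (\ref{Vi}), $\gamma=0$. The leading terms of (\ref{var}) give
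$$
\left(V_0^{\,j-3}V_l\right)(\tau)=\frac{\Phi(\tau)}{(j-1)(j-2)(j-3)\,V_0'(\tau)^4},\qquad \tau^{n+1}=-s .
$$
The right hand side is a nonzero multiple of $\Phi(\tau)/\tau^{4n}$, so it is unbounded as $s\to0$. On the other hand, $V_0^{\,j-3}V_l$ is a polynomial in $t$. Since $V_0$ is monic, (\ref{Vi}) and Euclidean division show that its coefficients are holomorphic at $s=0$. So the left hand side is bounded, a contradiction.

\medskip
\noindent{\it Step 5: conclusion.} By Steps 3 and 4, $F$ is a polynomial of degree two. If $n=1$, the equation for $v$ is linear. If $n\ge2$, it has the form (\ref{nf}) with $z=v$.

So far we know only that the equation for $u$ is linearizable, but this is enough for the argument of Sect.~\ref{secquad}. That argument uses linearizability in two ways. The first is Lemma~\ref{scale} for $w$, with $z$ frozen at a generic value. This remains valid, because $w$ is a holomorphic function of $x,u,u'$ near a point with $v\ne0$. The second is the absence of logarithms in $v=\phi+\phi_1\log(x-\xi)$. This follows from the single-valuedness of $v^e$. Hence the equation for $v$ is of type I, II or III. \qed

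\medskip
\noindent{\bf Remark.} The proof gives a finite test for any rational third order equation. If it is linearizable, it has the form (\ref{F}), and the integers $n$ and $e$ are read off from
$$
\nu=1-\frac1n,\qquad B_2=\frac{(1+\frac2n)(1-\frac1e)}{u-\beta}.
$$
If $e=1$, the least number of differentiations is $k=n-1$. If $e\ge2$, the linear equation of least order $n+2$ for $v$ is unique, so by invariance it is homogeneous. The derivatives of $v^e$ are then forms of degree $e$ in $n+2$ variables, which gives
$$
k\le\binom{n+e+1}{e}-3 .
$$
A single application of Theorem~\ref{rank} with this value of $k$ decides whether the equation is linearizable at all.

\end{document}
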